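\documentclass[12pt,a4paper]{article}
\usepackage{a4wide,amsmath,amssymb,slashed,cite}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\ep}{\epsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Imk}{\mathrm{Im}\,\kappa}
\newcommand{\cS}{\mathcal S}
\newcommand{\cB}{\mathcal B}

\begin{document}
\title{\textbf{Three-loop QCD corrections to the constraint on the CP-odd
coupling of the Higgs boson to electrons}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A CP-odd coupling of the Higgs boson to electrons induces an electron electric
dipole moment (EDM), which has so far been known at two loops. We calculate
the complete three-loop correction of relative order $\alpha_s$, analytically
and with the exact dependence on the top-quark, Higgs and $Z$ masses. It
reduces the top-quark contribution by $10\%$, three times the difference
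between the two-loop predictions in the pole and $\overline{\rm MS}$ mass
schemes. That difference falls from $3.4\%$ to $0.6\%$. Because top-quark and
bosonic contributions interfere destructively, the bound on the coupling
becomes stronger. If the coupling comes from a 10~TeV scalar doublet, it must
be below $3.6\times10^{-4}$ times the standard-model value. We also obtain the
corresponding corrections for a CP-odd top Yukawa coupling and for the Higgs
contribution to the muon $g-2$.
\end{abstract}

\section{Introduction}

The LHC has established that the Higgs boson couples to the heavy fermions
roughly as the standard model (SM) predicts. The SM coupling to electrons is
far too small to be seen there. Its CP-odd counterpart, however, is tested
very precisely by the electron electric dipole moment (EDM), to which it
contributes through two-loop diagrams such as those of Barr and
Zee~\cite{BZ}. Altmannshofer, Brod and Schmaltz calculated the two-loop EDM
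and found $|\Imk_e|<1.7\times10^{-2}$, where $\kappa_e$ is the coupling in SM
units~\cite{ABS}.

The experimental limit has since improved by a factor of twenty~\cite{JILA},
and the bosonic diagrams are better understood. They are gauge independent
only after $\kappa_e$ is embedded in a gauge-invariant theory, and they then
contain a logarithm of the new-physics scale~\cite{PPR,AGHP,BCSS,Davila}.
Complete two-loop results exist in two-Higgs-doublet
models~\cite{AGHP,G2HDM}. In these works the top-quark loop is taken at
leading order in QCD. For CP-odd bottom and charm couplings, QCD logarithms
have been resummed at next-to-leading order~\cite{BPS}. That method needs a
large mass ratio and does not apply to the top quark.

In this article we calculate the $\mathcal O(\alpha_s)$ three-loop term with
its full mass dependence. To our knowledge it has not been given before. The
calculation requires the two-loop Higgs--photon--photon vertex with one soft
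photon, on which there is earlier work. The pseudoscalar vertex is equivalent
to a function that Melnikov obtained in expansions and Pad\'e
approximants~\cite{Melnikov}. The scalar vertex is, in principle, a degenerate
limit of the two-loop $h\to Z\gamma$ amplitude~\cite{SDZ,Bonciani,GGK}. We
derive compact closed forms for both directly, and then perform the third loop
integration.

Section~\ref{sec:coupling} reduces the problem to one form factor.
Section~\ref{sec:constraints} gives the resulting constraints, which are
summarized in Section~\ref{sec:concl}. The analytic three-loop results are in
Appendix~\ref{app:three}. The form factors are derived in
Appendix~\ref{app:two} and checked in Appendix~\ref{app:checks}.
Appendix~\ref{app:bos} evaluates the known bosonic contribution.

\section{The Higgs-electron coupling and the top-quark loop}
\label{sec:coupling}

We write the coupling as $g_{eeh}=\kappa_e\sqrt2\,m_e/v$, with $v=246$~GeV and
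the sign conventions of Ref.~\cite{ABS}. Unless stated otherwise, all other
Higgs couplings have their SM values. To first order in the electron Yukawa
coupling, and neglecting the Yukawa couplings of the other light fermions,
\begin{equation}\label{eq:de}
 \frac{d_e}{e}=\frac{\alpha\,m_e}{64\pi^3v^2}\,\Imk_e\,
 \big(\delta_{\rm bos}-\delta_t\big)\,.
\end{equation}
Here $\delta_{\rm bos}$ collects the diagrams without a quark loop and
$\delta_t$ those with a top loop.

A three-loop diagram of order $\alpha_s$ is a two-loop diagram with a gluon
added inside a quark loop. Quark self-energy and tadpole insertions into the
one-loop EDM do not count, because the latter is cubic in the electron Yukawa
coupling. The only remaining diagrams are those in which the top loop connects
the external photon to a Higgs boson and a virtual photon or $Z$. The axial
$Zt\bar t$ coupling drops out by charge conjugation. Thus $\delta_{\rm bos}$
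has no $\mathcal O(\alpha_s)$ correction, and we need only the correlator of
$m_t\bar tt$ with a vector current in a constant field $F_{\mu\nu}$.

By Lorentz invariance and parity, the term of this correlator linear in $F$ is
proportional to $W_S(x)F_{\mu\nu}q_\nu$. Here $q$ is the Euclidean momentum
and $x=q^2/m_t^2$. Attaching the Higgs boson and the photon to a massless
electron line gives
\begin{equation}\label{eq:J}
 \int\! d^4q\,\frac{\gamma_\mu\slashed q\,F_{\mu\nu}q_\nu\,W_S(x)}
 {q^4\,(q^2+M_h^2)}\;\propto\;\sigma_{\mu\nu}F_{\mu\nu}\,J_S(r_h)\,,
 \qquad J_S(r)=\int_0^\infty\!\frac{W_S(x)\,dx}{x+r}\,,
\end{equation}
with $r_i=M_i^2/m_t^2$. For $Z$ exchange the integrand has an extra factor
$x/(x+r_Z)$. The constants of proportionality do not involve QCD, so they are
those of the two-loop result~\cite{BZ,ABS}:
\begin{equation}\label{eq:dt}
 \delta_t=\frac{16}{3}J_S(r_h)+
 \frac{(1-4s_w^2)(1-\frac83s_w^2)}{2s_w^2c_w^2}\,
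 \frac{r_hJ_S(r_h)-r_ZJ_S(r_Z)}{r_h-r_Z}\,,
\end{equation}
where $c_w=M_W/M_Z$ and $s_w^2=1-c_w^2$. The density
$m_t\bar t\,i\gamma_5t$ defines $W_P$ and $J_P$ in the same way. At leading
order the normalization is $W_S(0)=2/3$ and $W_P(0)=1$. With $m_t$ the pole
mass, we expand
\begin{equation}
 W=W^{(0)}+a\,W^{(1)},\qquad J=J^{(0)}+a\,J^{(1)},\qquad
 a=\frac{C_F\alpha_s}{4\pi}=\frac{\alpha_s}{3\pi}\,.
\end{equation}
The functions $J_S^{(1)}$ and $J_P^{(1)}$ are our main result. They are given
in Eqs.~\eqref{eq:JS} and~\eqref{eq:JP}.

\section{Precision constraints}\label{sec:constraints}

We use $m_t=172.57$~GeV, $M_h=125.20$~GeV, $M_Z=91.188$~GeV and
$M_W=80.369$~GeV~\cite{PDG}, together with $\alpha_s(m_t)=0.108$. This gives
$r_h=0.5264$ and $r_Z=0.2792$. The values of $J_{S,P}$ below follow from the
series in Appendix~\ref{app:three}.

\subsection{Electric dipole moment of the electron}

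For a heavy top quark our result reduces to
\begin{equation}
 J_S=\frac23\ln\frac{m_t^2}{M_h^2}+\frac{13}{9}
 -\frac{\alpha_s}{\pi}\left(\frac23\ln\frac{m_t^2}{M_h^2}
 +\frac{82}{9}-\frac{17}{6}\zeta_3\right)+\mathcal O(r_h\ln r_h)\,.
\end{equation}
The coefficient of the logarithm contains the known factor $1-\alpha_s/\pi$ of
the $h\gamma\gamma$ coupling~\cite{KS}. The new three-loop constant is
thirteen times larger than the logarithmic term. With the full mass
dependence,
\begin{equation}
 J_S(r_h)=2.011-17.46\,a\,,\qquad J_S(r_Z)=2.384-19.03\,a\,,
\end{equation}
and therefore
\begin{equation}\label{eq:main}
 \delta_t=10.92\left(1-2.90\,\frac{\alpha_s}{\pi}\right)=9.83\,.
\end{equation}

To convert to the $\overline{\rm MS}$ mass $\bar m_t(\bar m_t)=162.7$~GeV, one
replaces $J^{(1)}$ by $J^{(1)}-8r\,dJ^{(0)}/dr$. At two loops the pole and
$\overline{\rm MS}$ schemes give $J_S(r_h)=2.011$ and $1.944$. At three loops
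they give $1.811$ and $1.799$. Changing the scale of $\alpha_s$ by a factor of
two moves the result by about $1\%$, which we take as an estimate of the
remaining QCD uncertainty.

Equation~\eqref{eq:main} does not depend on the origin of $\kappa_e$, but
$\delta_{\rm bos}$ does. As a gauge-independent example, let the Higgs doublet
mix with a doublet of mass $M\gg v$ whose only Yukawa coupling is to
electrons. The results of Ref.~\cite{AGHP} then give (see
Appendix~\ref{app:bos})
\begin{equation}\label{eq:bos}
 \delta_{\rm bos}=18.15+\frac{3}{4c_w^2}\ln\frac{M^2}{M_W^2}\,.
\end{equation}
For $\alpha=1/129$ the prefactor in Eq.~\eqref{eq:de} is
$6.5\times10^{-28}$~cm. At $M=10$~TeV the three-loop term raises
$|d_e/e|$ from $1.08$ to $1.15\times10^{-26}\,|\Imk_e|$~cm. The JILA
limit~\cite{JILA}, interpreted as a limit on $d_e$ alone, is
$|d_e/e|<4.1\times10^{-30}$~cm at 90\%~C.L. It implies
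\begin{equation}
 |\Imk_e|<3.6\times10^{-4}\,,
\end{equation}
compared with $3.8\times10^{-4}$ at two loops.

For a direct comparison with Ref.~\cite{ABS}, we can instead keep its
normalization and its gauge-dependent bosonic term. Its coefficient
$5.07\times10^{-27}$~cm then becomes $5.72\times10^{-27}$~cm, an increase of
$13\%$.

\subsection{CP-odd top-quark coupling}

Suppose now that $\kappa_e=1$ and that the top Yukawa coupling has a CP-odd
part $\Imk_t$. Up to an overall sign, the EDM is given by
Eqs.~\eqref{eq:de} and~\eqref{eq:dt} with $\Imk_e\to\Imk_t$, $J_S\to J_P$ and
no bosonic term. We find
\begin{equation}
 J_P(r_h)=2.867-17.92\,a\,,\qquad J_P(r_Z)=3.421-18.71\,a\,.
\end{equation}
The coefficient corresponding to $\delta_t$ falls by $7\%$, from $15.57$ to
$14.45$. The two-loop bound is therefore slightly too strong, and the
corrected bound is $|\Imk_t|<4.4\times10^{-4}$.

\subsection{Anomalous magnetic moments}

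The gluon does not affect the Dirac algebra on the lepton line. The two-loop
relation between the electric and magnetic top-loop
contributions~\cite{ABS} therefore continues to hold, and
\begin{equation}
 a_\ell^{\,t}=-\frac{\alpha\,m_\ell^2}{32\pi^3v^2}\,
 \mathrm{Re}\,\kappa_\ell\;\delta_t\,.
\end{equation}
For the muon in the SM, with $\alpha=1/137.036$, this changes from
$-1.48\times10^{-11}$ to $-1.33\times10^{-11}$. The shift is far below the
experimental sensitivity. It is about $40\%$ of the uncertainty of the
electroweak prediction $a_\mu^{\rm EW}=154.41(36)\times10^{-11}$ of
Ref.~\cite{Hof}, where the Higgs term is taken at two loops.

\section{Discussion and Conclusions}\label{sec:concl}

The electron EDM induced by a CP-odd Higgs-electron coupling is now known
through $\mathcal O(\alpha_s)$, with exact mass dependence. The correction is
about three times larger than either the low-energy theorem or a change of
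mass scheme would suggest. It applies equally to the top loop of any neutral
scalar or pseudoscalar in an extended Higgs sector.
Table~\ref{tab:sum} collects the numerical effects.

Most of the gain over the bound of Ref.~\cite{ABS} is due to the new
measurement. The effect of our calculation is the difference between the two
columns of the table. We have not calculated the three-loop electroweak
corrections, which include terms with additional top Yukawa couplings or
higher powers of $\ln M$. They fix, for example, the scale of $\alpha$, and
their effect on the bounds may be comparable to the one found here.

\begin{table}[h]
\centering\renewcommand{\arraystretch}{1.3}
\begin{tabular}{lcc}
\hline\hline
 & two loops & with $\mathcal O(\alpha_s)$\\ \hline
$\delta_t$ & $10.92$ & $9.83$\\
bound on $|\Imk_e|$, doublet with $M=10$~TeV
 & $3.8\times10^{-4}$ & $3.6\times10^{-4}$\\
bound on $|\Imk_e|$, prescription of Ref.~\cite{ABS}
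 & $8.1\times10^{-4}$ & $7.2\times10^{-4}$\\
bound on $|\Imk_t|$ & $4.1\times10^{-4}$ & $4.4\times10^{-4}$\\
$10^{11}\,a_\mu^{\,t}$ in the SM & $-1.48$ & $-1.33$\\
\hline\hline
\end{tabular}
\caption{Effect of the three-loop QCD correction. All bounds use the limit of
Ref.~\cite{JILA}.}\label{tab:sum}
\end{table}

\appendix

\section{Three-loop contributions to dipole moments}\label{app:three}

\subsection{Results}

Let $x=4\sinh^2(\tau/2)$, $T=\tau^2$ and $g=\tau/\sinh\tau$. A prime on a
function of $x$ denotes $d/dx$. Then $T'=g$ and $g^2=4T/[x(x+4)]$.

We take one two-loop integral from the literature. The kite integral with four
lines of unit mass and a massless central line is~\cite{Broadhurst,BFT}
\begin{equation}\label{eq:kite}
\begin{split}
 K&=I/x\,,\qquad I=\mathcal F(1)+\mathcal F(e^{-2\tau})-2\mathcal F(e^{-\tau})\,,\\
 \mathcal F(z)&=6\,\mathrm{Li}_3(z)-4\ln z\,\mathrm{Li}_2(z)-\ln^2\!z\,\ln(1-z)\,.
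\end{split}
\end{equation}
It satisfies $I=x-\frac{13}{72}x^2+\dots$, $I(\infty)=6\zeta_3$ and
\begin{equation}\label{eq:ode}
 \frac{d^2I}{d\tau^2}=x(x+4)I''+(x+2)I'=\frac{2T}{x}-\frac{4T}{x+4}\,.
\end{equation}

The form factors, derived in Appendix~\ref{app:two}, are
$W_P^{(0)}=g$, $W_S^{(0)}=g+2(g-1)/x$ and
\begin{align}
 W_S^{(1)}={}&\frac{x+2}{3x}\Big[8K-(x+4)^2I'\Big]
 +\Big[\frac23-\frac{14}{3x}-\frac{16}{3x^2}-\frac{10}{3(x+4)}\Big]T\nonumber\\
 &+\Big[\frac{2x}{3}+\frac{28}{3}+\frac{20}{x}\Big]g+\frac43-\frac{28}{3x}\,,
 \label{eq:WS}\\
 W_P^{(1)}={}&\frac83K+\frac{x^2-16}{3}I'
 -\Big[\frac23-\frac{8}{3x}+\frac{8}{x+4}\Big]T+\frac{4-2x}{3}\,g-\frac43\,.
 \label{eq:WP}
\end{align}

Write $\cS[X]=\int_0^\infty X\,dx/(x+r)$ and $L=-\ln r$. Define
\begin{equation}
 c_2=\cS[g]\,,\qquad c_3=r\,\cS[T/x]\,,\qquad \Psi=r\,\cS[K]\,,
 \qquad \Psi_r=d\Psi/dr\,.
\end{equation}
The two-loop functions are $J_P^{(0)}=c_2$ and
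$J_S^{(0)}=(1-2/r)c_2+2(L+2)/r$. For all $r>0$, the three-loop functions are
\begin{align}
 J_S^{(1)}={}&\frac{r-2}{3r}\Big[\frac{8\Psi}{r}-(4-r)^2\Psi_r\Big]
 -\Big[\frac23+\frac{14}{3r}-\frac{16}{3r^2}\Big]c_3
 -\frac{10}{3}\,\frac{7\zeta_3-c_3}{4-r}\nonumber\\
 &-\Big[\frac{2r}{3}-\frac{28}{3}+\frac{20}{r}\Big]c_2
 +\Big[\frac43+\frac{28}{3r}\Big]L-\frac43+\frac{8}{3r}
 +\Big[2r-\frac{20}{3}+\frac{56}{3r}\Big]\zeta_3\,,\label{eq:JS}\\[2mm]
 J_P^{(1)}={}&\frac{8\Psi}{3r}+\frac{r^2-16}{3}\Psi_r
 +\Big[\frac23+\frac{8}{3r}\Big]c_3-8\,\frac{7\zeta_3-c_3}{4-r}
 +\frac{4+2r}{3}\,c_2\nonumber\\
 &-\frac43(L-1)-\Big[2r+\frac{40}{3}\Big]\zeta_3\,.\label{eq:JP}
\end{align}
The singularity at $r=4$ is removable. For $r=4\sin^2(\phi/2)<4$,
\begin{equation}\label{eq:cl}
\begin{split}
 c_2&=\frac{2\,\mathrm{Cl}_2(\phi)}{\sin\phi}\,,\qquad
 c_3=4\big[\zeta_3-\mathrm{Cl}_3(\phi)\big]\,,\\
 \Psi&=\int_0^\phi\! d\chi\,(\phi-\chi)\left[
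 \frac{2\zeta_3-2\,\mathrm{Cl}_3(\chi)}{\sin^2(\chi/2)}
 -\frac{3\zeta_3+4\,\mathrm{Cl}_3(\chi)}{\cos^2(\chi/2)}\right],
\end{split}
\end{equation}
where $\mathrm{Cl}_2(\phi)=\sum_{j\ge1}j^{-2}\sin j\phi$ and
$\mathrm{Cl}_3(\phi)=\sum_{j\ge1}j^{-3}\cos j\phi$. The expansions in $r$
converge for $r<4$ and begin
\begin{align}
 J_S^{(1)}={}&-2L-\tfrac{82}{3}+\tfrac{17}{2}\zeta_3
 +r\big(\tfrac{397}{405}L+\tfrac{54001}{8100}-\tfrac{353}{72}\zeta_3\big)
 +r^2(0.3345L+0.4093)\nonumber\\
 &+r^3(0.0934L+0.1224)+r^4(0.0247L+0.0332)+\dots,\\
 J_P^{(1)}={}&\tfrac43-18\zeta_3+r\big(\tfrac73L+\tfrac{41}{9}-2\zeta_3\big)
 +r^2(0.7617L+0.9377)\nonumber\\
 &+r^3(0.2127L+0.2780)+r^4(0.0566L+0.0757)+\dots.
\end{align}

\subsection{The third loop integration}

We now obtain Eqs.~\eqref{eq:JS}--\eqref{eq:cl} from the form factors. For
$r<4$ the measure is
\begin{equation}
 \frac{dx}{x+r}=\frac{\sinh\tau\,d\tau}{\cosh\tau-\cos\phi}
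 =\Big(1+2\sum_{j\ge1}e^{-j\tau}\cos j\phi\Big)d\tau\,.
\end{equation}
Termwise integration of $T[1/x-1/(x+r)]$ gives $c_3$, with $c_3(4)=7\zeta_3$.
Integration by parts and partial fractions give
\begin{equation}\label{eq:basic}
 c_2=\frac{dc_3}{dr}\,,\quad \cS[I']=\Psi_r\,,\quad
 \cS[xI']=6\zeta_3-r\Psi_r\,,\quad
 \cS\Big[\frac{T}{x+4}\Big]=\frac{7\zeta_3-c_3}{4-r}\,.
\end{equation}
The kernel is harmonic in $(\tau,\phi)$, and $I=dI/d\tau=0$ at $\tau=0$. Two
integrations by parts therefore give $d^2\Psi/d\phi^2=\cS[d^2I/d\tau^2]$. With
Eq.~\eqref{eq:ode} we have
\begin{equation}\label{eq:psi}
 \frac{d^2\Psi}{d\phi^2}=\frac{2c_3}{r}-4\,\frac{7\zeta_3-c_3}{4-r}\,,
 \qquad \frac{d^2c_3}{d\phi^2}=2L\,.
\end{equation}
Since $\Psi=\mathcal O(r\ln r)$, this proves Eq.~\eqref{eq:cl}. Using
$d^2r^\nu/d\phi^2=2\nu(2\nu-1)r^{\nu-1}-\nu^2r^\nu$, Eq.~\eqref{eq:psi} also
generates the series
\begin{align}
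 c_3&=r(L+3)+r^2\big(\tfrac{L}{12}+\tfrac{13}{72}\big)
 +r^3\big(\tfrac{L}{90}+\tfrac{19}{900}\big)
 +r^4\big(\tfrac{L}{560}+\tfrac{743}{235200}\big)+\dots,\\
 \Psi&=14\zeta_3\ln\big(1-\tfrac r4\big)+r(L+6)
 +r^2\big(\tfrac{13L}{72}+\tfrac{89}{108}\big)
 +r^3\big(\tfrac{97L}{2700}+\tfrac{7807}{54000}\big)+\dots.
\end{align}

Next define
\begin{equation}
 U=\tfrac13\big(x^2I'-2T-2xg-4\big)\,,\qquad
 U_0=\tfrac{16}{3}\big(K-2I'-T/x\big)+20g-\tfrac{28}{3}\,.
\end{equation}
Both $W_S^{(1)}+U-U_0/x$ and $W_P^{(1)}-U$ are linear combinations, with
constant coefficients, of $K$, $I'$, $xI'$, $T/x$, $T/(x+4)$ and $g$. Their
transforms are given above, so only $U_0/x$ and $U$ remain.

Since $U_0(0)=0$, partial fractions give
$\cS[U_0/x]=[\sigma(0)-\sigma(r)]/r$, where
\begin{equation}
 \sigma(r)=\frac{16}{3}\Big(\frac{\Psi-c_3}{r}-2\Psi_r\Big)+20c_2-\frac{28}{3}L\,,
 \qquad \sigma(0)=\frac{8+56\zeta_3}{3}\,.
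\end{equation}
For $U$ we cut the integrals off at $\tau=\Lambda$ and drop terms that vanish
as $\Lambda\to\infty$:
\begin{equation}
\begin{split}
 &\int\!\frac{T\,dx}{x}=\frac{\Lambda^3}{3}+4\zeta_3\,,\qquad
 \int\!\frac{T\,dx}{x+4}=\frac{\Lambda^3}{3}-3\zeta_3\,,\qquad
 \int\! g\,dx=\Lambda^2,\\
 &\int\! xI'\,dx=\frac23\Lambda^3+2\Lambda^2+4\Lambda+4-32\zeta_3\,.
\end{split}
\end{equation}
The last line follows by integrating Eq.~\eqref{eq:ode} over $x$ and using
$x(x+4)I'\to2\tau^2+4\tau+4$. The cutoff cancels in
\begin{equation}
 \cS[U]=\tfrac13r^2\Psi_r+\tfrac23(c_3+rc_2)-\tfrac43(L-1)
 -\big(2r+\tfrac{40}{3}\big)\zeta_3\,.
\end{equation}
Adding the terms gives Eqs.~\eqref{eq:JS} and~\eqref{eq:JP}.

\section{The two-loop form factors}\label{app:two}

\subsection{Feynman rules}

We use the second-order formalism for fermions~\cite{Schwinger,Morgan} in
Euclidean space. Let $\Pi=-i\partial-\mathcal A$, where $\mathcal A$ includes
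the couplings. It is the sum of the constant field $F$, the virtual photon
$n_\mu e^{-iqz}$ with field strength $f$, and the gluon. A single gluon acts
as an abelian field with color factor $C_F$. For $\Gamma=1$ or $\gamma_5$,
\begin{equation}\label{eq:second}
 m\,\mathrm{Tr}\Big[e^{iqz}\,\Gamma\,\frac{1}{i\slashed\Pi+m}\Big]
 =m^2\,\mathrm{Tr}\Big[e^{iqz}\,\Gamma\,\frac{1}{\Pi^2+m^2+\Sigma}\Big]\,,
 \qquad \Sigma=\Sigma_F+\Sigma_f+\Sigma_G\,.
\end{equation}
Here $\Sigma_F=\frac i2\gamma_{\mu\nu}F_{\mu\nu}$ with
$\gamma_{\mu\nu}=\frac12[\gamma_\mu,\gamma_\nu]$, and similarly for the photon
and gluon. We write $\gamma_{k\alpha}=k_\mu\gamma_{\mu\alpha}$ and
$nFq=n_\mu F_{\mu\nu}q_\nu$, and set $n\cdot q=0$ after all differentiations.
The form factor is the coefficient of $4E/(16\pi^2)$ in
Eq.~\eqref{eq:second}, per color and unit volume, where
$E=\frac14\mathrm{tr}(\Gamma\Sigma_F\Sigma_f)$. For $\Gamma=1$, $E=i\,nFq$.

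Each field has an orbital vertex, equal to the sum of the adjacent momenta,
and a spin vertex $-\Sigma$. There is also a photon--gluon seagull
$-2n_\alpha$. We use Feynman gauge and dimensional reduction~\cite{Siegel}
with $d=4-2\ep$. For any $X=X_{\mu\nu}\gamma_{\mu\nu}$,
\begin{equation}\label{eq:contact}
 \gamma_{k\alpha}\gamma_{k\alpha}=-3k^2,\qquad
 \gamma_{k\alpha}X\gamma_{k\alpha}=k^2X\,.
\end{equation}

The momenta are $p_1=p$, $p_2=p+q$, $p_3=p+k$ and $p_4=p+k+q$, and
$\Delta_i=1/D_i=1/(p_i^2+m^2)$. In the kite diagram, lines 1 and 2 meet at the
Higgs vertex and lines 3 and 4 at the photon vertex. The gluon vertices are
$(p_1+p_3)_\alpha-\gamma_{k\alpha}$ and $(p_2+p_4)_\alpha+\gamma_{k\alpha}$,
and
\begin{equation}\label{eq:num}
 (p_1+p_3)\cdot(p_2+p_4)=\textstyle\sum_iD_i-4m^2-2q^2-k^2\,.
\end{equation}
The other diagrams are two self-energy and two seagull diagrams.

The field $F$ enters either through $\Sigma_F$ or through $\Pi$. In the latter
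case, Weyl-ordered functions of $\Pi$ multiply according to
$X\star Y=XY+\frac i2\,\partial_pX\,F\,\partial_pY$. The propagator is
unchanged at first order in $F$, while
\begin{equation}\label{eq:star}
\begin{split}
 p_\mu\star\Delta&=p_\mu\Delta-i(Fp)_\mu\Delta^2,\qquad
 \Delta\star p_\mu=p_\mu\Delta+i(Fp)_\mu\Delta^2,\\
 p_\mu\star\Delta\star p_\nu&=p_\mu p_\nu\Delta
 -i(Fp)_\mu p_\nu\Delta^2+ip_\mu(Fp)_\nu\Delta^2+\tfrac i2F_{\mu\nu}\Delta\,.
\end{split}
\end{equation}
In the kite, the Schwinger phases of the four propagators add up to the flux
$-\frac i2(z_h-z_\gamma)F(z_{13}-z_{24})$, where the $z$'s are the positions
of the vertices. In momentum space the flux is the operator
\begin{equation}\label{eq:flux}
 \tfrac i2\,\partial_qF\,\partial_k\,.
\end{equation}
Here $\partial_q$ acts on the whole diagram at fixed $n$ and $f$, and
$\partial_k$ acts on $1/k^2$ and on any $\gamma_{k\alpha}$.

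\subsection{Integrals}

We set $m=1$ and $\theta=x\,d/dx$. A dot denotes $\partial/\partial m^2$,
taken before setting $m=1$. The measure is
$\int_p=\int d^dp/[\pi^{d/2}\Gamma(1+\ep)]$. The one-loop integrals are
\begin{equation}
\begin{split}
 A&=\int_p\Delta_1=-\frac1\ep-1\,,\qquad
 \cB=\int_p\Delta_1\Delta_2=\frac1\ep+B\,,\qquad B=2-\frac{x+4}{2}\,g\,,\\
 g&=-\dot\cB\,,\qquad C\equiv2\cB'=2(g-1)/x\,.
\end{split}
\end{equation}
When $\cB$, $g$ or $C$ multiplies a pole, its exact $d$-dimensional value is
meant. These terms cancel without being expanded.

At one loop, the term with $\Sigma_F\Sigma_f$ gives $g$. The orbital term
gives $C$ by Eq.~\eqref{eq:star} and is absent for $\Gamma=\gamma_5$. This
reproduces $W_{S,P}^{(0)}$.

For the gluon subloops let $t=p^2$, $D=1+t$, $\ell=\ln D$, $h_1=\ell/t$ and
$h_2=(\ell-t)/t^2$. A prime on a function of $t$ denotes $d/dt$. Then
\begin{align}
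 \int_k\frac{\Delta_3}{k^2}&=b=\frac1\ep+2-Dh_1\,,\qquad
 \int_k\frac{\Delta_3^2}{k^2}=h_1\,,\qquad
 \int_k\frac{k_\mu\Delta_3}{k^4}=p_\mu h_2\,,\nonumber\\
 \int_k\frac{k_\mu\Delta_3}{k^2}&=p_\mu b_1\,,\qquad
 b_1=-\frac{1}{2\ep}-\frac12+\frac D2(h_1+h_2)\,.
\end{align}
These functions satisfy $b'=h_2=-h_1'-1/D$ and
\begin{equation}\label{eq:ids}
 \frac{h_2}{D}=\frac1D+h_2-\frac{h_1}{D}\,,\qquad
 \frac{b_1'}{D^2}=\Big(\frac{h_2}{2}-h_1-\frac{1}{2D}\Big)'-\frac{h_1}{D}\,.
\end{equation}

Let $\av h_j$ be the coefficient of $q_{\mu_1}\cdots q_{\mu_j}$ in
$\int_p p_{\mu_1}\cdots p_{\mu_j}h(t)\Delta_2$. The four-dimensional angular
average gives $\av h_j=\frac{(-1)^j}{j+1}\int dt\,w^{j+1}h$, where
$t=w/(1-w)+xw$ and $0<w<1$. Hence
\begin{equation}\label{eq:rule}
 \frac{d}{dx}\av h_j=-\av{h'}_{j+1}=(-1)^{j+1}\int_0^1dw\,w^{j+1}h(t)\,.
\end{equation}
This also holds for logarithmically divergent $\av h_j$, whose overall
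divergence does not depend on $x$. We need
\begin{equation}
 \int_0^1\!\ell\,dw=1-B\,,\quad
 \int_0^1\!(1-w)\,\ell\,dw=\frac14-\frac B2\,,\quad
 \int_0^1\!\frac{x\,\ell\,dw}{1+x(1-w)}=T\,.
\end{equation}
The last identity follows because, after an integration by parts, the
$x$-derivative of its left side is $\int dw/[1+xw(1-w)]=g$. Writing $\doteq$
for equality up to an $x$-independent term, Eq.~\eqref{eq:rule} gives
\begin{align}
 \av{h_1}_0&\doteq N=1-B-\Big(\frac12+\frac1x\Big)T\,,\qquad
 N'=\frac{B-1}{x}+\frac{T}{x^2}\,,\qquad
 \av{h_2}_1\doteq N'+\frac B2\,,\nonumber\\
 \av{h_1}_1&\doteq N_1=\Big(\frac14+\frac1x+\frac{1}{2x^2}\Big)T
 +\frac B4+\frac{B-1}{2x}-\frac78\,.
\end{align}
We have chosen $N(0)=N_1(0)=0$.

For kite integrals write $\{X\}=\int_p\int_kX\,\Delta_1\Delta_2\Delta_3\Delta_4$.
Then $K=\{1/k^2\}$ and $\dot K=-I'$. The integration-by-parts identity
generated by $(\partial/\partial p_1)\cdot p_1$ at fixed $p_3$, together with
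Eq.~\eqref{eq:ode}, gives
\begin{equation}
 H\equiv\av{h_1/D}_0=\frac{x+4}{4}\,I'\,,\qquad
 \theta H=-\frac{I'}{2}+\frac{T}{2x}-\frac{T}{x+4}\,.
\end{equation}
Using $2p\cdot q=D_2-D-x$ and regularity at $x=0$, we also have
\begin{equation}
 \av{h_1/D}_1=-\frac H2-\frac{N}{2x}\,,\qquad
 3x\av{h_1/D}_2=(1+x)H-1-2N_1\,.
\end{equation}

The remaining integrals now follow from Eqs.~\eqref{eq:ids}
and~\eqref{eq:rule}:
\begin{align}
 V&\equiv\av{b/D}_0\doteq\Big(\frac1\ep+2\Big)\cB-N\,,\qquad
 \dot V=-\frac g\ep-2g+\frac Tx\,,\\
 Y&\equiv\av{b_1/D}_1\doteq\Big(\frac1\ep+2\Big)\frac{\cB}{4}+\frac{N_1+N'}{2}\,,
 \qquad \dot Y=-\frac{g}{4\ep}+y\,,\\
 y&=(x+3)\Big(\frac{T}{2x^2}-\frac gx\Big)+\frac{3}{2x}\,,\\
 Y_2&\equiv\av{h_2/D}_1=\frac{H+N'}{2}-\frac{T}{4x}\,,\\
 \rho&\equiv x\av{b_1'/D^2}_2
 =\theta\Big[\Big(\frac14+\frac1x\Big)T-\frac B4\Big]-x\av{h_1/D}_2\nonumber\\
 &=-\frac{1+x}{3}H+\Big(\frac16-\frac{1}{3x}+\frac{1}{3x^2}\Big)T
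 +\Big(\frac x6+\frac14-\frac{2}{3x}\Big)g+\frac{1+x}{3x}\,.
\end{align}
On $V$ and $Y$ the dot acts as $-\theta-2\ep$, by dimensional analysis. The
constants in $\dot V$, $\dot Y$ and $Y_2$ are fixed because these integrals
vanish as $x\to\infty$.

Finally, $2k\cdot q=D_1-D_2-D_3+D_4$ and the symmetries of the kite give
\begin{equation}\label{eq:tensor}
\begin{aligned}
 \{k_\mu k_\nu/k^2\}&=Z\,\delta^T_{\mu\nu}+2Y\,q_\mu q_\nu/x\,,&
 Z&=(\cB^2-2Y)/(d-1)\,,\\
 \{k_\mu k_\nu/k^4\}&=Z_2\,\delta^T_{\mu\nu}+2Y_2\,q_\mu q_\nu/x\,,&
 Z_2&=(K-2Y_2)/3\,,
\end{aligned}
\end{equation}
where $\delta^T_{\mu\nu}=\delta_{\mu\nu}-q_\mu q_\nu/x$.

\subsection{Mass renormalization}

At $F=0$ the self-energy insertion is $a(\mathcal M+3A)$. The orbital vertices
give $\mathcal M=(2D-4m^2)b-A$ and the spin vertices give $3A$. Evaluating it
on shell, the bare mass is $m_0^2=m^2[1-a(6/\ep+10)]$. Since
Eq.~\eqref{eq:second} has an overall factor $m_0^2$, the counterterms are
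\begin{equation}\label{eq:ct}
 -(6/\ep+10)(g+\dot g)\qquad\text{and}\qquad-(6/\ep+10)(C+\dot C)
\end{equation}
for the spin and orbital terms, respectively.

\subsection{Terms with a photon spin vertex}

We classify the two-loop terms by their spin vertices. Terms with one spin
vertex have zero trace. So do $\Sigma_F\Sigma_G\Sigma_G$ and
$\Sigma_f\Sigma_G\Sigma_G$, by Eq.~\eqref{eq:contact}. The term
$\Sigma_F\Sigma_f\Sigma_G$ vanishes because its loop integral is an
antisymmetric tensor that depends only on $q$. Six classes remain. The first
four contribute to both form factors.

\paragraph{1. $\Sigma_F\Sigma_f$.}
Inserting $-\Sigma_F$ in every line amounts to applying
$-\partial/\partial m^2$. It acts on the sum of the kite, with
numerator~\eqref{eq:num}, and the self-energies $2\av{\mathcal M/D^2}_0$. This
sum is
\[
 8V-(4m^2+2q^2)K-\cB^2+8m^2H+m^{2-2\ep}(3/\ep+7)\dot\cB\,.
\]
The contribution is therefore
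\begin{equation}
 w_1=\Big(\frac9\ep+20\Big)g+\Big(\frac3\ep+7\Big)\dot g-2gB-\frac{8T}{x}
 +4K-(4+2x)I'+8\,\theta H\,.
\end{equation}

\paragraph{2. $\Sigma_F\Sigma_f\Sigma_G\Sigma_G$.}
By Eq.~\eqref{eq:contact} the gluon propagator cancels. The weight is $-1$ if
the gluon vertices separate $\Sigma_F$ from $\Sigma_f$, and $3$ otherwise.
Thus
\begin{equation}
 w_2=2\cB g-3A\dot g+\dot Ag=\frac g\ep+2gB+3\Big(\frac1\ep+1\Big)\dot g\,.
\end{equation}

\paragraph{3. $\Sigma_F\Sigma_G$.}
The two positions of $\Sigma_G$ in the kite add up to the numerator
$-2i\,(kFq)\,n\cdot(p_3+p_4)$. By the symmetry $p_1\leftrightarrow p_3$ we may
replace $p_3+p_4$ by $k$, which gives $-2Z$. Each seagull has numerator
$2i\,kFn$ and gives $-2Y$. The self-energies are proportional to $pFp=0$.
Applying $-\partial/\partial m^2$,
\begin{equation}
 w_3=2\dot Z+4\dot Y=-\frac{2g}{\ep}-\frac23g-\frac43gB+\frac83y\,.
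\end{equation}

In classes 1--3, $\gamma_5$ only replaces $F$ by its dual, so the results are
the same for $W_S$ and $W_P$. Their sum with the first counterterm in
Eq.~\eqref{eq:ct} is
\begin{equation}\label{eq:common}
 w_{123}=\frac{2g}{\ep}+4K-8H+\Big(\frac{4}{x^2}-\frac{8}{x+4}\Big)T
 +\Big(4-\frac8x\Big)g+\frac4x\,.
\end{equation}

\paragraph{4. $\Sigma_f\Sigma_G$.}
Here $F$ enters through $\Pi$. Let $G_\alpha=-ik_\mu f_{\mu\alpha}/k^2$. By
Eq.~\eqref{eq:star}, the two positions of $\Sigma_G$ in the kite give
\[
 \big\{G_\alpha\big[2q_\alpha+iF_{\alpha\beta}
 (p_3\Delta_3+p_4\Delta_4-p_1\Delta_1-p_2\Delta_2)_\beta\big]\big\}\,.
\]
After integration by parts, the second term is
$iF_{\alpha\beta}\{\partial G_\alpha/\partial k_\beta\}$. The
flux~\eqref{eq:flux} acts on the first term. In each self-energy diagram the
insertion is
$2i\int_k\gamma_{k\alpha}F_{\alpha\beta}(\partial\Delta_3/\partial p_\beta)/k^2$.
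The total is
\begin{equation}\label{eq:class4}
 2F_{\alpha\nu}\big(R_{\nu\lambda}+2\tilde R_{\nu\lambda}\big)f_{\lambda\alpha}
 +F_{\mu\nu}\,(fq)_\lambda\,\frac{\partial R_{\nu\lambda}}{\partial q_\mu}\,.
\end{equation}
Here
$R_{\nu\lambda}=\{\partial_{k_\nu}(k_\lambda/k^2)\}
=R_1\delta_{\nu\lambda}+R_2q_\nu q_\lambda/x$, and $\tilde R$ is the same
integral with $\Delta_4$ replaced by $\Delta_1$. Equation~\eqref{eq:tensor}
gives $R_1=K-2Z_2$ and $4R_1+R_2=2K$. For $\tilde R$ we have
$\tilde R_2=-2\rho$ and the trace
$d\tilde R_1+\tilde R_2=(d-2)[(1/\ep+2)g/2-H]$. Hence
\[
 4\tilde R_1=g/\ep+\tfrac32g-2H+2\rho\,.
\]

For $\Gamma=1$ we have $fq=ix\,n$, and Eq.~\eqref{eq:class4} gives
$w_4^S=-2K-2\theta R_1-8\tilde R_1+8\rho$. For $\Gamma=\gamma_5$, $f$ is
replaced by its dual, which annihilates $q$. Then
$w_4^P=-4R_1-8\tilde R_1$. Explicitly,
\begin{align}
 w_4^S={}&-\frac{2g}{\ep}-\frac43K+\frac43(2-x)H
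 +\Big(\frac23-\frac{8}{3x}+\frac{4}{x^2}+\frac{4}{3(x+4)}\Big)T\nonumber\\
 &+\Big(\frac{2x}{3}-2-\frac8x\Big)g+\frac43+\frac4x\,,\\
 w_4^P={}&-\frac{2g}{\ep}-\frac43K+\frac43(2+x)H
 -\Big(\frac23-\frac{8}{3x}+\frac{4}{x^2}\Big)T\nonumber\\
 &-\Big(\frac{2x}{3}+\frac83-\frac8x\Big)g-\frac43-\frac4x\,.
\end{align}
The sum $w_{123}+w_4^P$ is Eq.~\eqref{eq:WP}.

\subsection{Terms without a photon spin vertex}

The last two classes contribute only to $W_S$.

\paragraph{5. $\Sigma_G\Sigma_G$.}
The gluon exchange is again a contact interaction of weight 3, so
$w_5=3\cB C-3A\dot C$.

\paragraph{6. No spin vertex.}
There are four contributions from the kite, followed by those of the seagulls
and the self-energies. We use $\av{b/D^2}_1=V'+Y_2$, which follows from
Eq.~\eqref{eq:rule}.

(a) The terms $\frac i2F_{\mu\nu}\Delta$ of Eq.~\eqref{eq:star} on lines 3 and
4 give $-K$.

(b) Take $P=(p_1+p_2)/2$, $Q=(p_3+p_4)/2$ and $q$ as independent variables.
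The $\mathcal O(F)$ parts of the gluon vertices are equivalent to the operator
$i[qF(\partial_Q-\partial_P)+kF\partial_q]$ acting on
$\Delta_1\Delta_2\Delta_3\Delta_4$. It is multiplied by $2Q\cdot n/k^2$. After
integration by parts, the first term gives $2K-4Z_2$.

(c) The second term of that operator combines with the flux to give
\[
 iF_{\nu\mu}n_\lambda\frac{\partial}{\partial q_\mu}
 \Big\{\Big(\sum_iD_i-4-2x\Big)\frac{k_\lambda k_\nu}{k^4}\Big\}\,.
\]
This operation maps $X_1\delta_{\lambda\nu}+X_2q_\lambda q_\nu$ to
$E(2X_1'-X_2)$. Using
$\int_k\Delta_3k_\lambda k_\nu/k^4=\frac12(b+b_1)\delta_{\lambda\nu}
+b_1'p_\lambda p_\nu$ and Eq.~\eqref{eq:tensor}, we obtain
\[
 4V'+4\av{b_1/D^2}_1-4Z_2-(4+2x)\big[2Z_2'+(Z_2-2Y_2)/x\big]\,.
\]

(d) The $\mathcal O(F)$ part of the photon vertex inserts
$q\cdot(p_3\Delta_3-p_4\Delta_4)/x$. In Eq.~\eqref{eq:num}, the terms
$D_1+D_2$ then give $4V'+2Y_2$, and $D_3+D_4$ give $-2Y_2-K$. Adding the
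remaining terms, the total is
\[
 4V'-K-(4+2x)K'-\cB C\,.
\]

(e) Each seagull contains $-2n_\alpha\,\Delta\star(2p_\alpha\star b+p_\alpha b_1)$.
The two together give
\[
 -4\av{(2b+b_1)/D^2+2h_2/D}_1=-8V'-16Y_2-4\av{b_1/D^2}_1\,.
\]

(f) The self-energies give
$4\frac{d}{dx}\av{\mathcal M/D^2}_0=8V'+16H'+(3/\ep+7)\dot C$.

\medskip
We add (a)--(f), $w_5$ and the second counterterm in Eq.~\eqref{eq:ct}, and
use $V'=C/(2\ep)+C-N'$. The poles and the terms in $\dot C$ cancel, leaving
\begin{align}
 w_{56}={}&2(B-1)C-8N'+16H'-8Z_2-16Y_2
 -(4+2x)\Big[K'+2Z_2'+\frac{Z_2-2Y_2}{x}\Big]\nonumber\\
 ={}&\frac{16K-2(x+4)^2I'}{3x}
 -\Big(\frac2x+\frac{40}{3x^2}-\frac{10}{3(x+4)}\Big)T
 +\Big(\frac{22}{3}+\frac{36}{x}\Big)g-\frac{52}{3x}\,.
\end{align}
In the second step, the square bracket equals
$[(2-x)I'-4K+2T/(x+4)+2g]/(3x)$. The sum $w_{123}+w_4^S+w_{56}$ is
Eq.~\eqref{eq:WS}.

\section{Checks}\label{app:checks}

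None of the following results was used in the derivation.

\paragraph{Low-energy theorems.}
We find $W_S^{(1)}(0)=-2$, so that $W_S(0)=\frac23(1-\alpha_s/\pi)$. This is
the known correction to the $h\gamma\gamma$ coupling~\cite{KS}. We also find
$W_P^{(1)}(0)=0$, as the Adler--Bardeen theorem requires~\cite{AB}.

\paragraph{The $\langle VVA\rangle$ correlator.}
The axial Ward identity relates the function $\Delta_L^{(1)}$ of
Ref.~\cite{Melnikov} to ours by $\Delta_L^{(1)}=-W_P^{(1)}/2$. Expanding
Eq.~\eqref{eq:WP} gives
\begin{equation}
 -\tfrac12W_P^{(1)}=
 \begin{cases}
 \frac x3\big(\frac72-\frac{617}{540}x+\frac{8041}{25200}x^2+\dots\big),&x\ll1,\\[1mm]
 \frac1x\big(5\ln^2x+\ln x+\frac{19}{6}-8\zeta_3\big)+\dots,&x\gg1.
 \end{cases}
\end{equation}
Every displayed term agrees with Eqs.~(7) and~(8) of that reference, which
uses conventional dimensional regularization and a different treatment of
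$\gamma_5$.

\paragraph{Large momentum.}
The terms of order $x^0$ cancel in both form factors, and
$W_S-W_P\to[-2+a(12\ln x-10)]/x$. The logarithm is the one generated by the
running of the overall factor $m^2$.

\paragraph{Threshold.}
Set $x=-4+4\beta^2$ and $\lambda=C_F\alpha_s/(2\beta)$. As $\beta\to0$, our
results give $W_P/W_P^{(0)}\to1+2\lambda$ and
$W_S/W_S^{(0)}\to1+\frac53\lambda$. Both factors follow independently from
nonrelativistic quantum mechanics. The pseudoscalar amplitude is a magnetic
dipole transition. It is proportional to the energy derivative of the Coulomb
Green function at the origin, that is, to
$d(\beta+C_F\alpha_s\ln\beta)/d\beta^2=(1+2\lambda)/(2\beta)$. The scalar
amplitude is the electric dipole overlap of the $P$-wave and $S$-wave Coulomb
Green functions. It is proportional to
\begin{equation}
 \int_0^\infty\!\!\int_0^\infty\!\frac{s(1+s)\,ds\,du}{(1+s+u)^5}
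 \Big[\frac{(1+s)(1+u)}{su}\Big]^{\lambda}
 =\frac18\Big(1+\frac53\lambda+\dots\Big)\,.
\end{equation}

\section{The bosonic contribution for a heavy doublet}\label{app:bos}

This appendix only evaluates published formulas, namely Eqs.~(32), (33), (36),
(38) and~(40) of Ref.~\cite{AGHP}. We take the heavy scalars to be degenerate
and drop terms suppressed by $v^2/M^2$. We also set the Higgs-basis quartic
coupling $Z_7$ to zero, since its contribution is independent of $\kappa_e$.
In the normalization of that reference the top loop contributes $+\delta_t$,
so the bosonic terms add up to $-\delta_{\rm bos}$.

Let $L_M=\ln(M^2/M_W^2)$. For the light Higgs boson, the $W$-loop Barr--Zee
diagrams with a photon and with a $Z$ give $-14.152$ and $-0.075$. The
neutral-current kite gives $-0.539$, and the charged-current diagrams give
$-7.411+L_M/(4s_w^2)$.

The heavy scalars enter with the opposite product of couplings. Their double
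logarithms and their terms growing as $M^2$ cancel, and they contribute
\begin{equation}
 4-2L_M-\frac{(1-4s_w^2)(1-2s_w^2)}{4s_w^2c_w^2}\ln\frac{M^2}{M_Z^2}\,.
\end{equation}
The sum of all terms is $-18.15-3L_M/(4c_w^2)$, which is
Eq.~\eqref{eq:bos}. The coefficient of the logarithm is the known
one~\cite{PPR,AGHP,Davila}.

\end{document}
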